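\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[linesnumbered,boxed,vlined]{algorithm2e}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}

\title{Deterministic $(1+\eps)$-Approximate Maximum Matching\\ in the Semi-Streaming Model by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fischer, Mitrovi\'c, and Uitto~[STOC22] that a $(1+\eps)$-approximate maximum matching of a general graph can be found deterministically with $\poly(1/\eps)$ passes and $n\cdot\poly(1/\eps)$ words of memory. Our algorithm keeps a set of edges and one integer counter per vertex, which it changes in steps of one. The analysis counts the edges of a single multigraph in two ways, and the only outside result it needs is the Tutte--Berge formula.

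The algorithm makes $\lceil 4/\eps\rceil^2$ passes, uses $O(n/\eps^2)$ words, and runs in polynomial time. It thus attains the best known pass bound, due to Terao and to Chen (2026), without the convex optimization on which both of their proofs rest.
\end{abstract}

\section{Introduction}

\emph{Maximum Matching} asks for a largest set of pairwise disjoint edges in a graph $G$. We write $\mu(G)$ for the size of such a set. The problem has been well understood since the work of Edmonds~\cite{Edm65}, provided that the whole graph is in memory. The \emph{semi-streaming model} of Feigenbaum et al.~\cite{FKM05} drops this assumption. An algorithm reads the edges in a few sequential \emph{passes}, and its memory is only about linear in the number $n$ of vertices. The usual goal is a \emph{$(1+\eps)$-approximation}, that is, a matching with at least $\mu(G)/(1+\eps)$ edges, in a number of passes that depends on $\eps$ alone.

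McGregor~\cite{McG05} reached this goal with $(1/\eps)^{O(1/\eps)}$ passes using randomization, and Tirodkar~\cite{Tir18} did so deterministically. The first polynomial bound for general graphs is due to Fischer, Mitrovi\'c, and Uitto~\cite{FMU22}. Their algorithm and its successors~\cite{MMSS25,IKY25} search for many augmenting paths at once, and much of the analysis concerns the effect of odd cycles on this search. Recently, Terao~\cite{Ter26} and Chen~\cite{Che26} replaced the search by convex optimization and obtained $O(1/\eps^2)$ passes. Terao's proof is the simplest that we know of.

For bipartite graphs, the same bound follows from an elementary auction, in which prices move in fixed steps~\cite{ALT21}. This suggests the following question.

\begin{mdframed}[linecolor=red!40!black]
\emph{Do general graphs admit an equally elementary algorithm and proof?}
\end{mdframed}

\subsection{Our Results}

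\begin{table}[ht]
\centering
\begin{tabular}{|l||l|l|l|}
\hline
Reference & Passes & Words of memory & Method \\ \hline
\cite{FMU22} & $O(1/\eps^{19})$ & $n\cdot\poly(1/\eps)$ & parallel depth-first searches \\ \hline
\cite{MMSS25} & $O(1/\eps^{6})$ & $O(n/\eps^6)$ & alternating trees and blossoms \\ \hline
\cite{IKY25} & $O(1/\eps^{4})$ & $O(n)$ & shortest alternating paths \\ \hline
\cite{Ter26} & $O(1/\eps^{2})$ & $O(n/\eps^2)$ & convex program over prices \\ \hline
\cite{Che26} & $O(1/\eps^{2})$ & $O(\mu(G)/\eps^2)$ & entropy regularization, minimum cuts \\ \hline
Our work & $\lceil 4/\eps\rceil^2$ & $O(n/\eps^2)$ & counters and double counting \\ \hline
\end{tabular}
\caption{Deterministic $(1+\eps)$-approximations for general graphs with $\poly(1/\eps)$ passes.}
\label{table:results}
\end{table}

We answer this question with a nine-line algorithm and a proof of about one page.

\begin{theorem}\label{thm:main}
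Let $0<\eps\le 1$. A $(1+\eps)$-approximate maximum matching of any $n$-vertex graph can be computed deterministically with at most $\lceil 4/\eps\rceil^2$ passes over its edges and $O(n/\eps^2)$ words of memory. The running time is polynomial, and the edges may arrive in a different adversarial order in each pass.
\end{theorem}

This contains the main theorem of~\cite[Theorem~1.1]{FMU22}. As Table~\ref{table:results} shows, the asymptotic pass and memory bounds were already known. Our contribution is the simpler algorithm and proof. We do not treat the extension to distributed and parallel models that is also given in~\cite{FMU22}.

\subsection{Other Related Work}

Several of our rules have well-known relatives. Vertex prices come from auction algorithms~\cite{Ber88,ALT21}. We store an edge when the counters of its endpoints have a small sum. With degrees as counters, this is the insertion rule for the edge-degree constrained subgraphs of Bernstein and Stein~\cite{BS15}, which was used for random-order streams in~\cite{Ber20} and for incremental matching in~\cite{BK23}. Storing an underpriced edge and raising both of its prices is also the basic step of Paz and Schwartzman~\cite{PS17}. The observation that large odd sets hardly affect an approximate matching is standard; see, e.g.,~\cite{AG13}.

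If a dependence on $n$ is allowed, then $O(\log n/\eps)$ passes suffice~\cite{AG18,Ass25}. In the other direction, $\Omega(\log(1/\eps))$ passes are necessary~\cite{LNNS26}.

\subsection{Roadmap}

Sections~\ref{sec:prelim} and~\ref{sec:algorithm} fix the notation and state the algorithm. Section~\ref{sec:correctness} shows what one phase of the algorithm achieves, and Section~\ref{sec:analysis} sums over the phases to prove Theorem~\ref{thm:main}.

\subsection{Informal Outline and Challenges}

Over $T$ phases of one pass each, we collect a sparse subgraph $H$, and we output a maximum matching of $H$. To show that this matching is large, we exhibit a multigraph $X$, made of copies of edges of $H$, that has at least about $T\mu(G)$ edges and maximum degree at most about $T$. Each phase contributes two things to $X$: the edges newly stored during its pass, and one matching chosen among all edges stored so far.

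\paragraph{The first challenge.}
We need many edges in $X$, although a vertex can afford only about one edge per phase. The \emph{price} of a vertex keeps track of its excess. It goes up when we store an incident edge, and down when the matching of the phase misses the vertex. We refuse an edge whose endpoints are too expensive, which bounds the degrees. We may refuse edges of an optimal matching in this way. However, high prices arise only from stored edges, and we show that those edges make up for the loss.

\paragraph{The second challenge.}
In a bipartite multigraph, $T\mu(G)$ edges and maximum degree $T$ force a matching of size $\mu(G)$. In general they do not: a triangle with $T/2$ copies of each side has $3T/2$ edges, and no two of them are disjoint. We rule this out by accepting each edge from the stream \emph{only once}. All further copies come from matchings, and a matching cannot overfill an odd set. The algorithm needs no other provision for odd cycles.

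\paragraph{A Comparison with the Algorithms of Terao~\cite{Ter26} and Chen~\cite{Che26}.}
Terao's work is the closest to ours. It also grows a subgraph under the guidance of prices, and three of our ingredients appear in its Section~3. The maximum of our \emph{value} (Definition~\ref{def:value}) is, up to scaling, Terao's \emph{budget}. Lemma~\ref{lem:phase} bounds this maximum as Terao does, by restricting an optimal matching to the stored edges. Both proofs also split the Tutte--Berge components into small and large ones.

The difference lies in how prices are found and how progress is proved. Terao guesses $\mu(G)$ by a binary search with varying accuracy. Before every pass, the algorithm approximately minimizes a strongly convex energy over all price vectors whose budget is at most the guess. It does so by exhaustive search on a grid (a polynomial-time version is announced), and the pass itself calls a streaming algorithm for weighted matching. The analysis builds a price vector of low energy, proves that approximate minimizers are stable, and deduces that the minimum energy grows with every pass. Chen's framework, which also covers weighted and dynamic matching, minimizes an entropy-regularized objective over the matching polytope and keeps its steps feasible through a partition into minimum cuts.

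We need no guess of $\mu(G)$, no convex program, no discretization, and no streaming subroutine. Prices change by $\pm1$, and the convergence analysis reduces to the fact that each step down undoes an earlier step up.

\section{Definitions, Notations, and Preliminaries}\label{sec:prelim}

The input $G=(V,E)$ is a simple graph, and we identify a set $H\subseteq E$ with the graph $(V,H)$. A word has $\Theta(\log n)$ bits, enough for one edge. A $(1+1/n)$-approximate matching is maximum, so we may assume $\eps\ge 1/n$. We fix the parameters
\[
  k=\lceil 4/\eps\rceil \qquad\text{and}\qquad T=k^2 ,
\]
which then fit into $O(1)$ words.

\begin{definition}[Prices, Free Vertices, and Value]\label{def:value}
Every vertex $v$ has an integer \emph{price} $p(v)$, and we write $p(U)=\sum_{v\in U}p(v)$ for $U\subseteq V$. A vertex is \emph{free} in a matching $M$ if no edge of $M$ contains it. If $F$ is the set of free vertices, then the \emph{value} of $M$ is
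\[
  k|M|+p(F).
\]
\end{definition}

We use the classical min-max formula for matchings in the following form.

\begin{theorem}[Tutte--Berge Formula; see {\cite[Theorem~24.1]{Sch03}}]\label{thm:tb}
Every graph $H$ has a vertex set $S$ such that
\[
  \mu(H)=|S|+\sum_C\left\lfloor |C|/2\right\rfloor ,
\]
where $C$ ranges over the vertex sets of the connected components of $H-S$.
\end{theorem}

\section{Our Algorithm}\label{sec:algorithm}

\begin{mdframed}[backgroundcolor=gray!15, linecolor=red!40!black]
\emph{Informal description}: A phase of Algorithm~\ref{alg:main} reads the stream once. Whenever it sees a new edge with cheap endpoints, it stores the edge and raises both prices. After the pass, it picks a stored matching of maximum value and lowers the prices of the vertices left free.
\end{mdframed}

\begin{algorithm}[ht]
\Input{a graph $G$ as a stream of edges; an approximation parameter $\eps$}
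$H\gets\emptyset$, and $p(v)\gets0$ for every vertex $v$\;
\For{phase $t=1,\dots,T$}{
  \For{each edge $uv$ on the stream}{
    \If{$uv\notin H$ and $p(u)+p(v)<k$\label{line:test}}{
      Add $uv$ to $H$, and increase both $p(u)$ and $p(v)$ by $1$.\label{line:store}\;
    }
  }
  Let $M_t\subseteq H$ be a matching of maximum value, and let $F_t$ be its set of free vertices.\label{line:match}\;
  \For{each $v\in F_t$ with $p(v)>0$}{
    Decrease $p(v)$ by $1$.\label{line:lower}\;
  }
}
\Return a maximum matching of $H$\label{line:return}\;
\caption{The complete algorithm.}
\label{alg:main}
\end{algorithm}

Line~\ref{line:lower} never makes a price negative. Hence the test in Line~\ref{line:test} succeeds only if both prices are at most $k-1$, which gives the following.

\begin{invariant}[Range of Prices]\label{inv:range}
At all times, $0\le p(v)\le k$ for every vertex $v$.
\end{invariant}

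\section{Correctness}\label{sec:correctness}

The output is a matching of $G$, since $H\subseteq E$. To bound its size, we need one property of a single phase. Let $H_t$ and $p_t$ denote the stored edges and the prices when phase $t$ reaches Line~\ref{line:match}.

\begin{lemma}[Every Phase Finds a Matching of High Value]\label{lem:phase}
For every phase $t$, we have $k|M_t|+p_t(F_t)\ge k\,\mu(G)$.
\end{lemma}

\begin{proof}
Let $M^\star$ be a maximum matching of $G$. An edge $uv\in M^\star\setminus H_t$ was refused in pass $t$, so its two prices summed to at least $k$ when it arrived. Prices do not fall during a pass, and thus $p_t(u)+p_t(v)\ge k$. The endpoints of these edges are all distinct, and they are free in the matching $M^\star\cap H_t$. As prices are nonnegative, the value of $M^\star\cap H_t$ is at least
\[
  k|M^\star\cap H_t|+k|M^\star\setminus H_t|=k\,\mu(G).
\]
The value of $M_t$ is at least as large.
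\end{proof}

\section{Analysis of Approximation and Pass Complexity}\label{sec:analysis}

From now on, $H$ is the final set of stored edges. Let $X$ be the multigraph on $V$ formed by the edges of $H,M_1,\dots,M_T$, counted with multiplicity. Every edge of $X$ is a copy of an edge of $H$, and the number of edges is
\[
  |X|=|H|+\sum_{t=1}^T|M_t| .
\]
The algorithm does not store $X$. We state three bounds on $X$, derive the theorem from them, and prove them in Sections~\ref{sec:degree}--\ref{sec:upper}.

\begin{lemma}[Upper Bound on Degrees]\label{lem:degree}
Every vertex has degree at most $\Delta:=T+k=k(k+1)$ in $X$.
\end{lemma}

\begin{lemma}[Lower Bound on Number of Edges]\label{lem:lower}
We have $k^3\mu(G)\le(k+1)|X|$.
\end{lemma}

\begin{lemma}[Upper Bound on Number of Edges]\label{lem:upper}
We have $|X|\le(k+1)^2\mu(H)$.
\end{lemma}

The first of these also bounds the memory.

\begin{observation}\label{obs:memory}
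Algorithm~\ref{alg:main} can be implemented deterministically with $O(n/\eps^2)$ words and in polynomial time.
\end{observation}

\begin{proof}
The algorithm holds $n$ prices, one matching at a time, and the stored edges. Edges are never deleted, so by Lemma~\ref{lem:degree} there are always at most $n\Delta/2=O(n/\eps^2)$ of them. Lines~\ref{line:match} and~\ref{line:return} involve only stored edges. Trying all matchings in turn executes them with $O(n)$ further words.

For polynomial time, note that the value of $M$ equals $p(V)+\sum_{uv\in M}\bigl(k-p(u)-p(v)\bigr)$. So both lines ask for a maximum weight matching, with integer weights of absolute value at most $k$. On a stored graph with $m$ edges, Edmonds' deterministic algorithm finds one in polynomial time with $O(n+m)$ words~\cite{Edm65,Gab90}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm makes $T=\lceil4/\eps\rceil^2$ passes, and Observation~\ref{obs:memory} bounds its memory and time. Its output has $\mu(H)$ edges. Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
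\[
  k^3\mu(G)\;\le\;(k+1)|X|\;\le\;(k+1)^3\mu(H).
\]
Since $1/k\le\eps/4$ and $\eps\le1$, we conclude that $\mu(G)\le(1+\eps/4)^3\mu(H)\le(1+\eps)\mu(H)$.
\end{proof}

\subsection{Upper Bound on Degrees: Proof of Lemma~\ref{lem:degree}}\label{sec:degree}

Suppose that $v$ is free in exactly $f$ of the matchings $M_1,\dots,M_T$. These matchings then contribute $T-f$ to its degree. The price of $v$ starts at $0$, is decreased at most $f$ times, and ends at most at $k$ by Invariant~\ref{inv:range}. Hence it is increased at most $f+k$ times. Each edge of $H$ at $v$ causes one increase, so the degree of $v$ in $X$ is at most $(T-f)+(f+k)=\Delta$.\qed

\subsection{Lower Bound on Number of Edges: Proof of Lemma~\ref{lem:lower}}\label{sec:lower}

View the price of $v$ as a pile of tokens, numbered $1,\dots,p(v)$ from the bottom. An increase puts a new token on top, and a decrease removes the top token.

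Just before an edge $uv$ is stored, we have $p(u)+p(v)\le k-1$. So the numbers on its two new tokens sum to at most $k+1$, and the numbers on all tokens ever created sum to at most $(k+1)|H|$. Phase $t$ removes the token numbered $p_t(v)$ from each $v\in F_t$ of positive price, and these numbers sum to $p_t(F_t)$. No token is removed twice, and therefore
\[
  \sum_{t=1}^T p_t(F_t)\le(k+1)|H| .
\]
Summing Lemma~\ref{lem:phase} over the $T=k^2$ phases now yields
\[
  k^3\mu(G)\;\le\;k\sum_{t=1}^T|M_t|+(k+1)|H|\;\le\;(k+1)|X| ,
\]
as claimed.\qed

\subsection{Upper Bound on Number of Edges: Proof of Lemma~\ref{lem:upper}}\label{sec:upper}

Let $S$ be the set given by Theorem~\ref{thm:tb} for $H$. Every edge of $X$ has an endpoint in $S$ or lies inside a component of $H-S$. By Lemma~\ref{lem:degree}, at most $\Delta|S|$ edges are of the first kind. Consider a component $C$, and let $r=\lfloor|C|/2\rfloor$, so that $|C|-1\le 2r$.

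\medskip\noindent\textbf{Case: $|C|\le k$.}
Each of the $T$ matchings has at most $r$ edges inside $C$. The graph $H$ is simple, so it has at most $|C|(|C|-1)/2\le kr$ edges there. Thus $X$ has at most $(T+k)r=\Delta r$ edges inside $C$.

\medskip\noindent\textbf{Case: $|C|\ge k+1$.}
Now $|C|\le(1+1/k)(|C|-1)\le(1+1/k)\cdot2r$. By Lemma~\ref{lem:degree}, $X$ has at most $\Delta|C|/2\le(1+1/k)\Delta r$ edges inside $C$.

\medskip\noindent
Adding these bounds and using $(1+1/k)\Delta=(k+1)^2$, we obtain
\[
  |X|\;\le\;(k+1)^2\Bigl(|S|+\sum_C\lfloor|C|/2\rfloor\Bigr)\;=\;(k+1)^2\mu(H),
\]
which completes the proof.\qed

\end{document}
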